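\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\FF{\mathbb F}
\def\e{\mathbf{e}}
\def\mult{\operatorname{mult}}
\def\HYP{\operatorname{HYP}}
\def\sign{\operatorname{sign}}
\let\phi=\varphi
\let\epsilon=\varepsilon

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Delaunay simplices and hypermetric facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove three results on lattice simplices inscribed in empty ellipsoids: (1) in dimension $d$ their normalized volume is at most $(C\sqrt d)^d$, (2) every positive integer up to $(\gamma\sqrt d)^d$ is the volume of such a simplex, and also an entry of a vector defining a facet of the hypermetric cone on $d+1$ points, and (3) the largest volume is $(\kappa+o(1))^dd^{d/2}$. Here $C,\gamma>0$ and $\kappa>3/10$ are absolute constants. This closes the superexponential gap between the upper bound of Lov\'asz and the examples of Santos, Sch\"urmann, and Vallentin, and improves on both.
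\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
A $d$-simplex $\Delta\subset\RR^d$ with vertices in a lattice $\Lambda$ is \emph{Delaunay} if it is inscribed in an ellipsoid that has no other points of $\Lambda$ on it or inside it. Its normalized volume, or \emph{multiplicity}, is
$$
\mult(\Delta)=\frac{d!\operatorname{vol}(\Delta)}{\det\Lambda},
$$
the index of the sublattice generated by the edges of $\Delta$. Let $V(d)$ be the largest multiplicity of a Delaunay $d$-simplex.

The study of $V(d)$ goes back to Voronoi. One has $V(d)=1$ for $d\le4$, $V(5)=2$, and $V(6)=3$; see \cite{SSV} for the history. To our knowledge, the best general upper bound is that of Lov\'asz \cite[Section 14.2]{DL}:
$$
V(d)\le 2^dd!\Big/\binom{2d}{d}=d^{\,d}e^{-O(d)}.
$$

Erdahl and Rybnikov \cite{ER} showed $V(d)\ge d-3$. Santos, Sch\"urmann, and Vallentin \cite{SSV} then proved $V(d)\ge(d+1)^{(d+3)/2}/4^d$ when $d+1$ is a power of $2$. Their work places $\ln V(d)/(d\ln d)$ asymptotically between $\frac12$ and $1$, and leaves the true rate of growth open.

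The same problem arises for finite metric spaces. The \emph{hypermetric cone} $\HYP_n$ consists of the vectors $(\delta_{ij})_{1\le i<j\le n}$ with
$$
\sum_{i<j}b_ib_j\delta_{ij}\le0\qquad\text{for all } b\in\ZZ^n\text{ with } b_1+\cdots+b_n=1.
$$
It is polyhedral \cite{DGL}. Call $b$ a \emph{facet vector} if its inequality defines a facet, and let $h(d)$ be the largest absolute value of an entry of a facet vector of $\HYP_{d+1}$. Thus $h(d)$ tells how far the infinite list of inequalities has to be checked. Avis and Grishukhin \cite{AG} bounded the size of facet vectors factorially, and Lov\'asz's bound applies through the inequality $h(d)\le V(d)$ \cite[Section 14.2]{DL}.

We determine the growth of both functions.

\medskip\noindent{\bf Theorem.} {\itshape There are constants $C,\gamma>0$ for which the following holds, where $d\ge2$.
\begin{enumerate}[\rm(a)]
\item If the vertices of a $d$-simplex $\Delta$ are exactly the lattice points of a solid ellipsoid, then $\mult(\Delta)\le(C\sqrt d)^d$. In particular, $V(d)\le(C\sqrt d)^d$.
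\item Every integer $m$ with $1\le m\le(\gamma\sqrt d)^d$ is an entry of a facet vector of $\HYP_{d+1}$ and the multiplicity of a Delaunay $d$-simplex. Hence both $h(d)$ and $V(d)$ are $d^{d/2}e^{O(d)}$.
\item The limit $\kappa=\lim_{d\to\infty}V(d)^{1/d}/\sqrt d$ exists, and $\frac3{10}<\kappa<\infty$.
\end{enumerate}}

\medskip The examples of \cite{SSV} correspond to the value $\frac14$ in (c).

Our starting point is Gubeladze's treatment of ellipsoidal sets \cite[Lemma 3.2 and Section 4]{Gub}. He produces non-normal polytopes by changing the lattice around a cube, moving the circumscribed ellipsoid so that it sheds a point, and multiplying by $\{0,1\}$ to gain dimensions. For (b) we add many dimensions at once and place the ellipsoid so that only one or two points survive above each old point. For (c) we change the lattice around a product of simplices, extending the construction of \cite{SSV}. For (a) we trade the given ellipsoid for one of small volume; this step rests on deep results from \cite{KL,RS}.

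\subsection{Preliminaries}
Translates of lattices are also called lattices, and every lattice is considered inside its affine hull. The standard basis vectors are $\e_1,\e_2,\ldots$, and we put
$$
\Sigma_n=\{a\in\ZZ^n\ |\ a_1+\cdots+a_n=1\}.
$$
An integer vector is \emph{primitive} if the greatest common divisor of its entries is $1$.

A \emph{quadratic function} is a real polynomial of degree at most $2$. It is \emph{definite} if its homogeneous part of degree $2$ is positive definite. A nonempty subset of a lattice $\Lambda$ is \emph{ellipsoidal} if it equals $\{x\in\Lambda\ |\ f(x)\le0\}$ for a definite $f$. It is a \emph{Delaunay set} if $f$ can be chosen nonnegative on $\Lambda$. So a full-dimensional simplex is Delaunay if and only if its vertices form a Delaunay set. A Delaunay set remains Delaunay in every sublattice that contains it.

The \emph{covering radius} $\mu(\Lambda)$ of a Euclidean lattice is the largest distance from a point of its affine hull to $\Lambda$. A Euclidean lattice is \emph{stable} if its determinant is $1$ and all its nonzero sublattices, of any rank, have determinant at least $1$.

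\section{Small ellipsoids around ellipsoidal sets}

Regev and Stephens-Davidowitz \cite[Section 6]{RS} bounded the covering radius of a stable lattice of rank $m$ by $O(L_m\sqrt m)$, where $L_m$ is the supremum of the isotropic constants of symmetric convex bodies of dimension at most $m$. Klartag and Lehec \cite{KL} proved that $L_m$ is bounded. Together these results read as follows.

\begin{theorem}[\cite{KL,RS}]\label{stable}
There is a constant $C_0$ such that $\mu(\Gamma)\le C_0\sqrt m$ for every stable lattice $\Gamma$ of rank $m$.
\end{theorem}

We pass to arbitrary lattices in the same way as \cite{Dadush,RS}. Every Euclidean lattice $\Lambda\subset\RR^d$ through the origin has a \emph{canonical filtration}
$$
0=\Lambda_0\subset\Lambda_1\subset\cdots\subset\Lambda_s=\Lambda
$$
by primitive sublattices, with the following property \cite{Grayson}, \cite[Section 2]{RS}. Realize $\Lambda_i/\Lambda_{i-1}$ by projecting $\Lambda_i$ orthogonally to $\Lambda_{i-1}^\perp$. Then it is a stable lattice scaled by a factor $r_i$, and $r_1<\cdots<r_s$.

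Let $\rho_1\le\cdots\le\rho_d$ list the $r_i$, each repeated according to the rank of $\Lambda_i/\Lambda_{i-1}$. Then $\det\Lambda=\rho_1\cdots\rho_d$. Approximating a point first in the quotient and then in the sublattice gives $\mu(\Lambda_i)^2\le\mu(\Lambda_{i-1})^2+\mu(\Lambda_i/\Lambda_{i-1})^2$. So Theorem \ref{stable} yields
\begin{equation}\label{radius}
\mu(\Lambda_i)^2\le C_0^2(\rho_1^2+\cdots+\rho_m^2),\qquad m=\operatorname{rank}\Lambda_i.
\end{equation}

A ball with few lattice points can have arbitrarily large volume relative to $\det\Lambda$. Nevertheless, its lattice points fit into a small ellipsoid.

\begin{lemma}\label{small}
Let $\Lambda\subset\RR^d$ be a Euclidean lattice of rank $d$ and $N\ge1$. There is a solid ellipsoid $K$, centered at $0$, such that:
\begin{enumerate}[\rm(a)]
\item $B\cap\Lambda\subset o+K$ for every closed ball $B$, with center $o$, that contains at most $N$ points of $\Lambda$;
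\item the product of the semi-axes of $K$ is at most $(5C_0\sqrt d)^dN^{1+\ln d}\det\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $0\in\Lambda$, and choose orthonormal coordinates in which each $\Lambda_i$ spans an initial coordinate subspace. For $t\in\ZZ$ put $I_t=\{a\ |\ 2^{t-1}<\rho_a\le2^t\}$. Below, $t$ and $u$ range over the integers for which this set is nonempty. Put
$$
n_t=\#I_t,\quad m_t=\sum_{u\le t}n_u,\quad D_t=\sum_{u\le t}4^{u-t}n_u,\quad R_t=2N^{1/m_t}C_02^t\sqrt{D_t}.
$$
The subspace $W$ of the first $m_t$ coordinates is spanned by a member $\Lambda'$ of the filtration. By \eqref{radius}, its covering radius $\mu$ is at most $C_02^t\sqrt{D_t}$.

Let $v\in B\cap\Lambda$ and $x=v-o$. The slice $B\cap(v+W)$ is a ball in $v+W$, whose radius $r$ is at least the length of the projection of $x$ to $W$. It contains at most $N$ points of $v+\Lambda'$. If $r>\mu$, the balls of radius $\mu$ around these points cover the concentric ball of radius $r-\mu$, and so $(r-\mu)^{m_t}\le N\mu^{m_t}$. In all cases $r\le2N^{1/m_t}\mu\le R_t$. Hence $\sum_{a\in I_t}x_a^2\le R_t^2$ for every $t$, and (a) holds for
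$$
K=\Big\{x\in\RR^d\ \Big|\ \sum_t\frac{n_t}{dR_t^2}\sum_{a\in I_t}x_a^2\le1\Big\}.
$$

The square of the product of the semi-axes of $K$ is
$$
\prod_t\Big(\frac{dR_t^2}{n_t}\Big)^{n_t}=(4C_0^2d)^d\cdot N^{2\sum_tn_t/m_t}\cdot\prod_t4^{tn_t}\cdot\prod_t\Big(\frac{D_t}{n_t}\Big)^{n_t}.
$$
Every $a\in I_t$ satisfies $a\le m_t$ and $2^t<2\rho_a$. Therefore $\sum_tn_t/m_t\le\sum_{a=1}^d1/a\le1+\ln d$ and $\prod_t4^{tn_t}\le4^d(\det\Lambda)^2$. Summing geometric series gives $\sum_tD_t\le\frac43d$. By the weighted inequality of arithmetic and geometric means, the last product is then at most $(\frac43)^d$. Since $4\cdot4\cdot\frac43<25$, we get (b).
\end{proof}

\noindent\emph{Notice.} For $N=1$ the lemma says that the Voronoi cell of $\Lambda$ lies in an ellipsoid whose volume exceeds that of the cell by a factor of at most $e^{O(d)}$.

\begin{proof}[Proof of Theorem (a)]
Choose the Euclidean structure in which the given ellipsoid is a ball. Lemma \ref{small} with $N=d+1$ puts $\Delta$ into a translate of $K$. A linear map taking $K$ to the unit ball takes the edges of $\Delta$ to vectors of length at most $2$. By Hadamard's inequality,
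$$
\mult(\Delta)\le(10C_0\sqrt d)^d(d+1)^{1+\ln d},
$$
and the last factor is $e^{O(d)}$.
\end{proof}

\section{Facet vectors with large entries}

\subsection{Delaunay relations}
We need a form of \cite[Lemma 3.2]{Gub} that sheds many points at once and keeps the remaining ones on the ellipsoid. Perturbations of this kind are standard in the theory of Erdahl's cone \cite{Erdahl}.

\begin{lemma}\label{shed}
Let $f$ be definite and nonnegative on $\Lambda$, with zero set $D\subset\Lambda$. If a quadratic function $g$ has sufficiently small coefficients, then $f+g$ is definite and positive on $\Lambda\setminus D$. Consequently, if any quadratic function is nonnegative on $D$ and has zeros in $D$, these zeros form a Delaunay set.
\end{lemma}

\begin{proof}
There is $\eta>0$ with $f(x)\ge\eta(1+|x|^2)$ on $\Lambda\setminus D$. Indeed, definiteness gives this for large $|x|$, and $f$ is positive at the finitely many remaining points. This proves the first claim. For the second, let $g$ be a small positive multiple of the given function.
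\end{proof}

Call a primitive vector $c\in\ZZ^n$ a \emph{Delaunay relation of length $n$} if some lattice of dimension $n-2$ contains a full-dimensional Delaunay set $D$ of $n$ distinct points $v_1,\ldots,v_n$ with
$$
\sum_ic_i=0\qquad\text{and}\qquad\sum_ic_iv_i=0.
$$
Up to scaling, $c$ is the only affine dependence of $D$. We always shrink the lattice to the one affinely generated by $D$, which is $\Sigma_n/\ZZ c$. The entries of $c$ may be permuted, and $c$ may be replaced by $-c$. Since the $v_i$ are distinct, at least three entries of $c$ are nonzero. Hence $T(c)=\sum_i|c_i|$ is an even number, and $T(c)\ge4$.

\begin{lemma}\label{circuit}
In this situation:
\begin{enumerate}[\rm(a)]
\item every function $D\to\RR$ is the restriction of a quadratic function;
\item if $c_i\ne0$, then $D\setminus\{v_i\}$ is the vertex set of a Delaunay simplex of multiplicity $|c_i|$.
\end{enumerate}
\end{lemma}

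\begin{proof}
(a) A function $\alpha$ on $D$ is affine if and only if $\sum_jc_j\alpha(v_j)=0$. If $c_i=0$, the indicator function of $v_i$ is affine. Otherwise take two further indices $j,l$ with $c_jc_l\ne0$. There are affine functions whose supports in $D$ are $\{v_i,v_j\}$ and $\{v_i,v_l\}$. Their product has support $\{v_i\}$.

(b) The set $D\setminus\{v_i\}$ is affinely independent. It is Delaunay by Lemma \ref{shed}, applied to the indicator function of $v_i$. It generates the zero fiber of the surjection $\Sigma_n/\ZZ c\to\ZZ/c_i\ZZ$, $a\mapsto a_i$.
\end{proof}

The next lemma is essentially known \cite{AG}, \cite[Chapters 14 and 15]{DL}. Together with Lemma \ref{circuit}(b), it gives $h(d)\le V(d)$.

\begin{lemma}\label{facet}
Let $n\ge3$ and $b\in\Sigma_n\setminus\{\e_1,\ldots,\e_n\}$. Then $b$ is a facet vector of $\HYP_n$ if and only if $(b,-1)$ is a Delaunay relation.
\end{lemma}

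\begin{proof}
Identify $\delta$ with $f_\delta(a)=-\sum_{i<j}\delta_{ij}a_ia_j$. These are all the quadratic functions on the affine hull of $\Sigma_n$ that vanish at $\e_1,\ldots,\e_n$. Each is determined by its homogeneous quadratic part $q_\delta$, since $\delta_{ij}=q_\delta(\e_i-\e_j)$. The cone $\HYP_n$ consists of the $f_\delta$ that are nonnegative on $\Sigma_n$, and for these $q_\delta$ is positive semidefinite. By Lemma \ref{shed}, $\sum_ia_i^2-1$ is an interior point of the cone.

If $(b,-1)$ is a Delaunay relation, some definite $f_\delta\in\HYP_n$ has the zero set $\{\e_1,\ldots,\e_n,b\}$ in $\Sigma_n$. By Lemma \ref{shed}, near $\delta$ the cone is cut out by the single nontrivial inequality given by $b$. So $b$ is a facet vector.

Conversely, let $\delta$ be in the relative interior of a facet defined by $b$. A nonzero vector in the kernel of $q_\delta$ would be in the kernel of every form in the facet. The facet would then have dimension at most $\binom{n-1}2<\binom n2-1$. Hence $f_\delta$ is definite and all $\delta_{ij}$ are positive. Let $b'\in\Sigma_n$ be a zero of $f_\delta$ other than the $\e_i$. It has at least three nonzero entries, and its inequality is tight on the whole facet. Thus $(b'_ib'_j)_{i<j}$ is a nonzero multiple of $(b_ib_j)_{i<j}$. It follows that $b'$ is proportional to $b$, and so $b'=b$. Therefore $\{\e_1,\ldots,\e_n,b\}$ is a Delaunay set.
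\end{proof}

\subsection{Splitting entries}
For $z\in\RR^k$, put $z_0=0$ and $z_{\alpha\beta}=z_\alpha-z_\beta$. Define a norm and a positive definite form by
$$
\|z\|=\max_{0\le\beta<\alpha\le k}|z_{\alpha\beta}|,\qquad Q(z)=\sum_{0\le\beta<\alpha\le k}z_{\alpha\beta}^2.
$$
All nonzero $0/1$ vectors have norm $1$. The following lemma is our main construction. For $k=1$ it is akin to the node splitting used to lift facets of cut cones \cite[Chapter 26]{DL}.

\begin{lemma}\label{split}
Let $c$ be a Delaunay relation of length $n$, let $1\le k<n$, and let $t_1,\ldots,t_k\in\{0,1\}^k$ be linearly independent. If $y\in\ZZ^k$ satisfies
$$
\Big\|\sum_{j=1}^k(2y_j-c_j)t_j\Big\|<\sum_{i=k+1}^n|c_i|,
$$
then $c'=(c_1-y_1,\ldots,c_k-y_k,c_{k+1},\ldots,c_n,y_1,\ldots,y_k)$ is a Delaunay relation.
\end{lemma}

\begin{proof}
Let $D=\{v_1,\ldots,v_n\}\subset\Lambda$ realize $c$, and let $f$ be definite and nonnegative on $\Lambda$ with zero set $D$. Put $\sigma=\sum_{i>k}|c_i|$ and
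$$
p_i=\frac{t_i}2\quad(i\le k),\qquad p_i=\frac{\sign(c_i)}{2\sigma}\sum_{j=1}^k(2y_j-c_j)t_j\quad(i>k).
$$
Then $\sum_ic_ip_i=\sum_jy_jt_j$, and $\|2p_i\|<1$ for $i>k$. For $z\in\ZZ^k$ we have
\begin{equation}\label{fiber}
Q(z-p_i)-Q(p_i)=\sum_{\beta<\alpha}z_{\alpha\beta}\big(z_{\alpha\beta}-(2p_i)_{\alpha\beta}\big)\ge0,
\end{equation}
because each summand is nonnegative. Equality requires $z_{\alpha\beta}\in\{0,(2p_i)_{\alpha\beta}\}$ for all $\alpha,\beta$. For $i>k$ this means $z=0$. For $i\le k$ it means that $z$ vanishes off the support of $t_i$ and is constantly $0$ or constantly $1$ on it, that is, $z\in\{0,t_i\}$.

Since $c$ is primitive, there are $a_1,\ldots,a_n\in\ZZ^k$ with
\begin{equation}\label{bezout}
\sum_ic_ia_i+\sum_jy_jt_j=0.
\end{equation}
Then $\sum_ic_i(a_i+p_i)=0$, so there is an affine map $\lambda$ to $\RR^k$ with $\lambda(v_i)=a_i+p_i$ for all $i$. By Lemma \ref{circuit}(a) there is a quadratic function $g$ with $g(v_i)=Q(p_i)$. By Lemma \ref{shed}, for large $R$ the function $Rf-g$ is definite and positive on $\Lambda\setminus D$. Consider the definite function
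$$
F(u,z)=Rf(u)-g(u)+Q(z-\lambda(u))
$$
on $\Lambda\times\ZZ^k$. It is positive when $u\notin D$, and $F(v_i,a_i+z)$ is the expression \eqref{fiber}. Hence $F$ is nonnegative, and its zeros are the $n+k$ points
$$
(v_i,a_i)\quad(i\le n),\qquad(v_j,a_j+t_j)\quad(j\le k).
$$
They affinely span dimension $n+k-2$, since the $t_j$ are independent. By \eqref{bezout}, $c'$ is an affine dependence among them. Finally, a common divisor of the entries of $c'$ divides all entries of $c$.
\end{proof}

The case $k=1$ already gives exponential growth. Let $M(n)$ be the largest absolute value of an entry of a Delaunay relation of length $n$. It is at most $V(n-2)$, by Lemma \ref{circuit}(b).

\begin{lemma}\label{start}
\begin{enumerate}[\rm(a)]
\item If $c$ is a Delaunay relation, so is $(c,1,-1)$.
\item For $n\ge8$ we have $M(n)\ge\frac{12}n\big(\frac32\big)^{n-8}$.
\item There is a Delaunay $12$-simplex of multiplicity $129$.
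\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{split}, an entry $c_1$ may be replaced by the pair $c_1-y,\ y$ whenever $|2y-c_1|<T(c)-|c_1|$.

For (a), apply this to an entry of least absolute value with $y=0$, and then to the new zero entry with $y=-1$.

For (b) and (c), start with the relation $(1,1,-1,-1)$ of the unit square. Given a relation $c$ of length $n\ge4$ with $T=T(c)$, arrange that $c_1\ge0$ is an entry of least absolute value. Then $c_1\le T/n\le T/2-1$. So we may take $y=T/2-1$, and the new relation $c'$ has $T(c')=2T-2c_1-2$. Iteration gives:
$$
\begin{array}{c|cccccccccc}
n&4&5&6&7&8&9&10&11&12&13\\ \hline
T&4&4&6&8&12&20&36&68&132&260\\
c_1&1&0&1&1&1&1&1&1&1&2\\
y&1&1&2&3&5&9&17&33&65&129
\end{array}
$$
(The relation of length $7$ has six entries $\pm1$, which are used in the next six steps.) For $n\ge8$ we have $T(c')\ge\frac74T-2\ge\frac32T$, and (b) follows. The relation of length $14$ has the entry $129$, so (c) follows from Lemma \ref{circuit}(b).
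\end{proof}

\subsection{Proof of Theorem (b)}
To grow faster we choose the $t_j$ nearly dependent. Alon and Vu \cite{AV}, building on work of H\aa stad \cite{Hastad}, proved the following: there is a constant $\gamma_0>0$ such that, for every $k$, some invertible $k\times k$ matrix $A$ with entries $0,1$ has an entry of absolute value $\chi\ge(\gamma_0\sqrt k)^k$ in its inverse. Permuting the columns $t_1,\ldots,t_k$ of $A$, we may assume that this is the entry $(1,l)$ of $A^{-1}$.

Let $d$ be large, $k=\lfloor(d-1)/2\rfloor$, $n=d-k$, and $M=M(n)$. Then $k<n$ and $\chi\ge4$, and $M>2k$ by Lemma \ref{start}(b). Take a Delaunay relation $c$ of length $n$ with $|c_n|=M$.

Let $m$ be an integer with $1\le m\le\chi M/8$. Choose $s\in\RR$ so that the first coordinate of
$$
y^*=\tfrac12(c_1,\ldots,c_k)+sA^{-1}\e_l
$$
is $m$. Then $|s|=|m-c_1/2|/\chi\le M/4$. Round the coordinates of $y^*$ to nearest integers to get $y\in\ZZ^k$, with $y_1=m$. We have
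$$
\Big\|\sum_j(2y_j-c_j)t_j\Big\|=\Big\|2s\e_l+\sum_j2(y_j-y_j^*)t_j\Big\|\le\frac M2+k<M.
$$
By Lemma \ref{split}, $m$ is an entry of a Delaunay relation of length $d$.

In particular, $M(d)\ge\chi M(n)/16$. Put $\psi(j)=\frac j2\ln j-\ln M(j)$. By convexity, $n\ln n+k\ln k\ge d\ln(d/2)$, and so
\begin{equation}\label{range}
\ln\big(\chi M(n)\big)\ge\frac d2\ln d-\psi(n)-O(d).
\end{equation}
Thus $\psi(d)\le\psi(n)+O(d)$ for all large $d$, where $n\le d/2+1$. Iterating gives $\psi(d)\le O(d)$. Now \eqref{range} shows that $\chi M(n)/8\ge(\gamma\sqrt d)^d$ for some $\gamma>0$ and all large $d$. We decrease $\gamma$ so that $\gamma\sqrt d<1$ for the remaining $d$.

So every integer $m$ with $1\le m\le(\gamma\sqrt d)^d$ is an entry of a Delaunay relation $c'$ of length $d$. By Lemma \ref{start}(a), $(c',1,-1)$ is a Delaunay relation of length $d+2$. By Lemma \ref{facet}, $(c',1)$ is a facet vector of $\HYP_{d+1}$. By Lemma \ref{circuit}(b), $m$ is the multiplicity of a Delaunay $d$-simplex. The last assertion of (b) follows from $h(d)\le V(d)$ and Theorem (a).\qed

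\section{Simplices inside products}

We now show that a single Delaunay simplex bounds $V(d)$ from below in all large dimensions. Two adjustments will be used.

\begin{lemma}\label{pad}
If there is a Delaunay $m$-simplex of multiplicity $w$, then there is a Delaunay $d$-simplex of multiplicity $w'$ for every $d\ge m$ and every positive divisor $w'$ of $w$.
\end{lemma}

\begin{proof}
An abelian group of order $w$ has a subgroup of order $w'$, so an intermediate lattice gives multiplicity $w'$. To raise the dimension, let $f$ define the vertex set $D\subset\Lambda$. The function $f(u)+z(z-1)$ shows that $D\times\{0,1\}$ is a Delaunay set in $\Lambda\times\ZZ$. Let $\beta$ be the barycentric coordinate of a vertex $v\in D$. Lemma \ref{shed}, applied to $z(1-\beta(u))$, leaves the set $(D\times\{0\})\cup\{(v,1)\}$. This simplex has the same multiplicity as its base.
\end{proof}

For a prime $q$ and a positive integer $w$, put
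$$
\theta(q,w)=\big(w\,q^{-q/2-1}\big)^{1/(q-1)}.
$$
Call $(q,w)$ a \emph{seed} if $q\nmid w$ and there is a Delaunay $(q-1)$-simplex of multiplicity $w$. For the seed $(2,1)$, the next lemma is the construction of \cite{SSV}.

\begin{lemma}\label{amplify}
Let $(q,w)$ be a seed and $N=q^r$ with $r\ge1$. There is a Delaunay $(N-1)$-simplex of multiplicity $N^{N/2+1}\theta(q,w)^{N-1}$. All prime factors of this multiplicity divide $qw$.
\end{lemma}

\begin{proof}
Let the given simplex have vertices $v_\alpha\in\ZZ^{q-1}$, indexed by $\alpha\in\FF_q$, with $v_0=0$. Let $f$ define this Delaunay set. The assignment $v_\alpha\mapsto\alpha$ gives a homomorphism $\phi_0$ to $\FF_q$ on the sublattice generated by the vertices. This sublattice has index $w$, so $\phi(u)=w^{-1}\phi_0(wu)$ extends $\phi_0$ to $\ZZ^{q-1}$.

Put $k=(N-1)/(q-1)$, and let $\ell_1,\ldots,\ell_k$ represent the nonzero linear forms on $\FF_q^r$ up to scalars. The lattice
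$$
\Lambda=\big\{(u_1,\ldots,u_k)\in(\ZZ^{q-1})^k\ \big|\ \exists x\in\FF_q^r\ \ \forall j\ \ \phi(u_j)=\ell_j(x)\big\}
$$
has index $q^{k-r}$ in $\ZZ^{N-1}$. The definite function $f(u_1)+\cdots+f(u_k)$ is nonnegative on $\Lambda$. Its zeros in $\Lambda$ are the $N$ points
$$
P_x=(v_{\ell_1(x)},\ldots,v_{\ell_k(x)}),\qquad x\in\FF_q^r.
$$

For $n$ points in $\RR^{n-1}$, let $J$ be the absolute value of the determinant of the edge vectors at one of them, and let $S$ be the covariance matrix of the uniform distribution on the points. Then $J^2=n^n\det S$. Indeed, center the points and write them, each with a leading $1$, as the columns of a matrix $X$. Then $|\det X|=J$ and $XX^{\mathsf T}=n\operatorname{diag}(1,S)$.

For uniformly random $x$, the values $\ell_j(x)$ are uniform and pairwise independent. So the covariance matrix of $P_x$ is block diagonal, with $k$ blocks of determinant $w^2q^{-q}$. Hence the $P_x$ are affinely independent, with $J=N^{N/2}w^kq^{-qk/2}$. Their multiplicity in $\Lambda$ is
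$$
J/q^{k-r}=N^{N/2+1}\big(w\,q^{-q/2-1}\big)^k.\qedhere
$$
\end{proof}

The dimensions $q^r-1$ are sparse. To reach the others we apply Lemma \ref{amplify} twice. We use the fact that, for all large $x$, the interval $(x-x^{0.6},x]$ contains a prime \cite{BHP}.

\begin{lemma}\label{alld}
For every seed $(q,w)$ we have $\liminf_{d\to\infty}V(d)^{1/d}/\sqrt d\ge\theta(q,w)$.
\end{lemma}

\begin{proof}
Write $\theta=\theta(q,w)$ and let $d$ be large. Choose a power $N$ of $q$ with $(\ln d)^{10}\le N<q(\ln d)^{10}$. Put
$$
s=\lfloor\ln d/\ln N\rfloor-1,\qquad x=d^{1/s}.
$$
Then $N^{0.09}\le s\le N^{0.1}$ and $N^{1+1/s}\le x<N^{1+2/s}$. Hence $N^{0.9}\le x-N\le N^{0.92}$. A prime $p\in(x-x^{0.6},x]$ therefore satisfies
\begin{equation}\label{close}
N<p\le N+N^{0.92},\qquad d\ge p^s\ge d(1-sx^{-0.4})\ge d\big(1-(\ln d)^{-3}\big).
\end{equation}

Lemma \ref{amplify} gives a Delaunay $(N-1)$-simplex of multiplicity $W=N^{N/2+1}\theta^{N-1}$, and $p\nmid W$ because $p>qw$. By Lemma \ref{pad}, $(p,W)$ is a seed. The first part of \eqref{close} gives $p\ln p=N\ln N+o(N)$, so $\theta(p,W)\to\theta$ as $d\to\infty$.

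Apply Lemma \ref{amplify} to this seed with the exponent $s$, and then use Lemma \ref{pad}. By the second part of \eqref{close},
$$
\ln V(d)\ge\frac{p^s}2\ln p^s+(p^s-1)\ln\theta(p,W)=\frac d2\ln d+d\ln\theta+o(d).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem (c)]
Put $\kappa=\limsup V(d)^{1/d}/\sqrt d$. By parts (a) and (b), $0<\kappa<\infty$. Let $m\to\infty$ along a sequence with
$$
\ln V(m)=\frac m2\ln m+m\ln\kappa+o(m).
$$
For large $m$ the interval $(m,m+m^{0.9}]$ contains at least $m^{1/4}$ primes. For one of them, say $q$, the largest power $q^a$ dividing $V(m)$ satisfies $\ln q^a\le m^{-1/4}\ln V(m)=o(m)$. Put $w=V(m)/q^a$. By Lemma \ref{pad}, $(q,w)$ is a seed. Since $q\ln q=m\ln m+o(m)$, we have $\theta(q,w)\to\kappa$. By Lemma \ref{alld} the lower limit is at least $\kappa$, so the limit exists.

By Lemma \ref{start}(c), $(13,129)$ is a seed. Hence
$$
\kappa\ge\big(129\cdot13^{-15/2}\big)^{1/12}=0.3017\ldots>\tfrac3{10}.\qedhere
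$$
\end{proof}

\begin{remark}
The result of \cite{KL} is needed only for the exponential factor. The bound $\mu(\Gamma)=O(\sqrt m\log m)$ for stable lattices, also proved in \cite{RS}, can replace Theorem \ref{stable} in the proof of Lemma \ref{small}. This already gives $\ln V(d)=\frac12d\ln d+O(d\ln\ln d)$.

We have not determined the value of $\kappa$. The proof of Theorem (c) shows that it is the supremum of $\theta(q,w)$ over all seeds, so any lower bound strictly below $\kappa$ can be certified by a single simplex. Whether $h(d)^{1/d}/\sqrt d$ also tends to $\kappa$ is left open.
\end{remark}

\end{document}
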